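\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\def\F{\mathbb{F}}
\def\calA{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{The Waring constant of a matrix algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be an algebraically closed field of characteristic $0$. The Waring constant of $\Mat_n(\F)$ is the least $N$ such that, for every noncommutative polynomial $f$, each matrix in the span of the values of $f$ is a linear combination of $N$ values. By work of Bre\v{s}ar and \v{S}emrl it is at most $5$, and at least $3$ for some even $n$. Its computation has remained open.

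We show that it equals $2$ for $n=2$, that it equals $3$ for odd $n\geq 3$ and for $n\in\{4,6\}$, and that it equals $4$ for every other $n$ not divisible by $8$. When $8$ divides $n$, it is $4$ if the generic division algebra of degree $n$ has a quadratic subfield, and $3$ otherwise. For every $n$ we identify the polynomials that require four values. We also prove that the endomorphism algebra of an infinite-dimensional vector space has Waring constant $2$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Throughout, $\F$ is an algebraically closed field of characteristic $0$. Much of what is known about sums of values of polynomials on matrices rests on one classical fact (see \cite{Fillmore}).

\begin{theo}\label{theo:classical}
Every matrix of $\Mat_n(\F)$ with trace zero is similar to a matrix with zero diagonal.
\end{theo}

A matrix with zero diagonal is the difference of an upper-triangular matrix and a lower-triangular one, and their common diagonal can be chosen at will. Hence, if $B$ has $n$ distinct eigenvalues, then every trace zero matrix is a difference of two conjugates of $B$.

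Let $f\in\F\langle x_1,x_2,\dots\rangle$ be a noncommutative polynomial and $\calA$ be an $\F$-algebra. The \textbf{width} $W(f,\calA)$ is the least $N\geq1$ such that every element of the span of the values of $f$ on $\calA$ is a linear combination of $N$ values. The \textbf{Waring constant} of $\calA$ is
$$W(\calA):=\sup_f W(f,\calA).$$
The set of values is stable under conjugation, so the above argument applies whenever $f$ has a value with $n$ distinct eigenvalues. It does not settle the matter, because some noncentral polynomials have no such value, and because it only deals with trace zero matrices.

Bre\v{s}ar \cite{Bresar} proved that $W(\Mat_n(\F))\leq 9$. The best bounds so far are due to Bre\v{s}ar and \v{S}emrl \cite{BS1}. Recall that $f$ is \textbf{$2$-central} if $f^2$ takes only scalar values but $f$ does not.

\begin{theo}[Bre\v{s}ar, \v{S}emrl]
If $f$ takes a nonscalar value on $\Mat_n(\F)$, then every trace zero matrix has the form $B_1-B_2+B_3-B_4$ for values $B_i$ of $f$. Hence $W(\Mat_n(\F))\leq5$. If $n>2$ and $\Mat_n(\F)$ has a $2$-central polynomial, then $W(\Mat_n(\F))\geq3$.
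\end{theo}

Later work concerns sizes that are large in terms of $f$. For trace zero matrices, three values suffice when $n\geq\deg f-1\geq 0$ \cite{BS2}, and two suffice when $n$ is large enough \cite{BV}. Multilinear polynomials have width $1$ on large complex matrices \cite{LK}. These results do not bound the Waring constant, which involves polynomials of all degrees at a fixed size. The recent survey of Bre\v{s}ar and Mart\'inez \cite[Section 4.1]{BM} lists the computation of $W(\Mat_n(\mathbb{C}))$ as an open problem. It also records that the exact constant is unknown for the endomorphism algebra of an infinite-dimensional vector space, where the best bound is $14$ \cite{BV}, and for the algebra of bounded operators on an infinite-dimensional Hilbert space, where it is $8$ \cite{BS1}.

Our method comes from de Seguins Pazzis's study of sums of two nilpotent quaternionic matrices \cite[Lemma 6.1 and Section 7.1]{dSP}. To obtain a zero diagonal over a noncommutative ring, he shears a cyclic basis. This leaves the diagonal untouched and turns one entry of the last $2$-by-$2$ block into a free parameter. A completion lemma, which he traces back to de la Cruz et al., then provides the right value of the parameter. We run this argument with $\Mat_d(\F)$ in place of the quaternions, and with prescribed scalars in place of zeros. Two of the exceptional types of \cite{dSP}, the scalar matrices and their rank $1$ perturbations, supply our lower bounds.

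\subsection{A short review of generic matrices}\label{section:generic}

The following facts can be found in \cite[Chapters 1 and 3]{Rowen}. Fix $n\geq2$, and take countably many $n$-by-$n$ matrices whose entries are independent commuting indeterminates. The $\F$-algebra they generate is a domain. Its ring of central fractions $D_n$ is a division algebra of degree $n$ over its center $Z_n$, called the \textbf{generic division algebra}. The reduced characteristic polynomial of an element of $D_n$ is its ordinary characteristic polynomial.

Denote by $\overline f\in D_n$ the value of $f$ at the generic matrices. Every element of $D_n$ has the form $z^{-1}\overline f$ for some polynomial $f$ and some nonzero $z\in Z_n$ that is a polynomial function of the entries.

We define the \textbf{level} of $f$ as
$$k:=[Z_n(\overline f):Z_n].$$
It divides $n$, and we write $n=kd$. The minimal polynomial $p$ of $\overline f$ over $Z_n$ is irreducible and separable, and the characteristic polynomial of $\overline f$ is $p^d$. By Gauss's lemma, the coefficients of $p$ are polynomial functions of the entries. So we can specialize $p$ to a polynomial $p_X$ at every tuple $X$ of matrices, and we obtain:
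\begin{enumerate}[(a)]
\item For every $X$, the polynomial $p_X$ annihilates $f(X)$, and $p_X^d$ is the characteristic polynomial of $f(X)$.
\item For $X$ in a dense Zariski-open set, $f(X)$ is similar to $\Diag(\lambda_1I_d,\dots,\lambda_kI_d)$ for pairwise distinct $\lambda_1,\dots,\lambda_k\in\F$.
\end{enumerate}

The polynomials of level $1$ are those with only scalar values, and they have width $1$. If $k\geq2$, the span of the values is stable under conjugation and contains a nonscalar matrix. It is then the space of trace zero matrices if $\tr\overline f=0$, and it is $\Mat_n(\F)$ otherwise.

Polynomials of level $2$ exist if and only if $D_n$ contains a quadratic extension of $Z_n$, and this amounts to the existence of a $2$-central polynomial. It is impossible for odd $n$. It does occur when $n$ is even and not divisible by $8$ (see \cite{KMR}). Indeed, the $2$-primary factor of $D_n$ then has degree $2$ or $4$, and by a theorem of Albert \cite[Chapter XI]{Albert} every central division algebra of degree $4$ has a quadratic subfield.

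\subsection{Two obstructions, and the main theorem}

The first obstruction comes from scalar matrices.

\begin{prop}\label{prop:scalar}
For every $n\geq3$, there is a polynomial whose values span $\Mat_n(\F)$ and for which $I_n$ is not a linear combination of two values.
\end{prop}

The second one comes from a rank $1$ perturbation of the identity.

\begin{prop}\label{prop:rankone}
Let $n\geq8$, and let $f$ have level $2$. Then the trace zero matrix $\Diag(1-n,1,\dots,1)$ is not a linear combination of three values of $f$.
\end{prop}

Our main result says that these bounds are exact.

\begin{theo}\label{theo:main}
Let $n\geq2$ and let $f$ be a noncommutative polynomial.
\begin{enumerate}[(i)]
\item If $n\geq8$ and $f$ has level $2$, then $W(f,\Mat_n(\F))=4$.
\item In all other cases, $W(f,\Mat_n(\F))\leq3$.
\item If $n=2$, then $W(f,\Mat_n(\F))\leq2$.
\end{enumerate}
\end{theo}

\begin{cor}\label{cor:constant}
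For $n\geq2$ not divisible by $8$,
$$W(\Mat_n(\F))=\begin{cases}
2 & \text{if $n=2$,}\\
3 & \text{if $n$ is odd or $n\in\{4,6\}$,}\\
4 & \text{if $n$ is even and $n\geq10$.}
\end{cases}$$
If $8$ divides $n$, then $W(\Mat_n(\F))$ equals $4$ if $D_n$ contains a quadratic extension of its center, and it equals $3$ otherwise. In particular, the best bound that is valid for all $n$ is $4$.
\end{cor}

We do not decide which alternative holds when $8$ divides $n$. To our knowledge, the existence of a quadratic subfield in $D_n$ is an open question in that case, and the corollary shows that it is equivalent to what remains of the problem.

The infinite-dimensional case turns out to be simpler.

\begin{theo}\label{theo:infinite}
Let $f$ be a nonconstant polynomial.
\begin{enumerate}[(i)]
\item If $V$ is an infinite-dimensional vector space over $\F$, then every element of $\End(V)$ is a difference of two values of $f$. Moreover $W(\End(V))=2$.
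\item If $\F=\mathbb{C}$ and $H$ is an infinite-dimensional Hilbert space, then every element of $B(H)$ is a linear combination of three values of $f$. Moreover $W(B(H))\in\{2,3\}$.
\end{enumerate}
\end{theo}

\subsection{Plan of the article}

Section \ref{section:blocks} collects two facts on block matrices. Propositions \ref{prop:scalar} and \ref{prop:rankone} are proved in Sections \ref{section:scalar} and \ref{section:rankone}. In Section \ref{section:tools} we adapt the completion and shearing arguments of \cite{dSP}. Theorem \ref{theo:main} and its corollary are proved in Section \ref{section:main}, where the sizes $4$ and $6$ need special care. The last section is devoted to Theorem \ref{theo:infinite}.

\section{Two facts on block matrices}\label{section:blocks}

The first fact is the triangular splitting that is used throughout \cite{BS1,BS2,BV}.

\begin{lemma}\label{lemma:split}
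Let $R$ be a unital $\F$-algebra, let $\lambda_1,\dots,\lambda_k\in\F$ be pairwise distinct, and set $\Lambda:=\Diag(\lambda_1,\dots,\lambda_k)\in\Mat_k(R)$. Let $\alpha,\beta\in\F^\times$. If $M\in\Mat_k(R)$ has the same diagonal as $(\alpha+\beta)\Lambda$, then $M=\alpha B_1+\beta B_2$ for matrices $B_1,B_2$ that are similar to $\Lambda$.
\end{lemma}

\begin{proof}
Let $M^+$ and $M^-$ be the strictly upper and strictly lower parts of $M$. Take $B_1:=\Lambda+\alpha^{-1}M^+$ and $B_2:=\Lambda+\beta^{-1}M^-$. Write $B_1=(b_{ij})$. For an upper unitriangular matrix $T=(t_{ij})$, the equation $B_1T=T\Lambda$ reads
$$(\lambda_j-\lambda_i)\,t_{ij}=\sum_{i<l\leq j}b_{il}\,t_{lj}\qquad(i<j),$$
and it is solved by induction on $j-i$. The same argument works for $B_2$.
\end{proof}

Let $n=kd$. We say that $C\in\Mat_n(\F)$ is \textbf{$k$-cyclic} if there is an $n$-by-$d$ matrix $Y$ such that
$$\begin{bmatrix}Y&CY&\cdots&C^{k-1}Y\end{bmatrix}$$
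is invertible. The $k$-cyclic matrices form a Zariski-open set, which is stable under similarity and under multiplication by nonzero scalars. The next criterion is well known (compare \cite{BH}).

\begin{lemma}\label{lemma:cyclic}
If all the eigenspaces of $A\in\Mat_{2d}(\F)$ have dimension at most $d$, then $A$ is $2$-cyclic.
\end{lemma}

\begin{proof}
The rational canonical form of $A$ consists of at most $d$ companion matrices. If $C$ is the companion matrix of $t^s+a_1t^{s-1}+\dots+a_s$ and $\varepsilon\neq0$, then $\varepsilon C$ is similar to the companion matrix of $t^s+\varepsilon a_1t^{s-1}+\dots+\varepsilon^sa_s$. Hence the closure of the set of conjugates of nonzero multiples of $A$ contains a nilpotent matrix with at most $d$ Jordan cells.

A partition of $2d$ into at most $d$ parts dominates $(2,\dots,2)$. By Gerstenhaber's theorem that the closure order on nilpotent classes is the dominance order \cite{Gerstenhaber}, the same closure contains $\left[\begin{smallmatrix}0&0\\I_d&0\end{smallmatrix}\right]$. This matrix is $2$-cyclic, and the conclusion follows by openness.
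\end{proof}

\section{The obstruction from scalar matrices}\label{section:scalar}

To prove Proposition \ref{prop:scalar}, we build a polynomial whose scalar part is an odd function of its trace zero part.

Let $n\geq3$, let $x$ be the first generic matrix, and set
$$g:=x-\tfrac{\tr x}{n}I_n,\qquad t_2:=\tr(g^2),\qquad t_3:=\tr(g^3).$$
Both $t_2$ and $t_3$ are nonzero elements of $Z_n$, the latter because $n\geq3$. By Section \ref{section:generic}, there are a polynomial $f$ and a nonzero polynomial function $z\in Z_n$ such that
$$\overline f=z\,(t_2^2\,g+t_2t_3\,I_n).$$
This element is noncentral and has nonzero trace, so the values of $f$ span $\Mat_n(\F)$.

Let $B$ be a nonzero scalar multiple of a value of $f$, and write $B=B_0+sI_n$ with $\tr B_0=0$. After specializing $g$, $t_2$ and $t_3$, we have $B_0=c\,t_2^2\,g$ and $s=c\,t_2t_3$ for some $c\in\F$, and $c\,t_2\neq0$ since $B\neq0$. It follows that
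\begin{equation}\label{eq:odd}
\tr(B_0^2)=c^2t_2^5\neq0\qquad\text{and}\qquad s=\frac{\tr(B_0^3)}{\tr(B_0^2)}.
\end{equation}
In particular $B$ is not scalar.

Suppose that $I_n=B+B'$, where $B$ and $B'$ are scalar multiples of values of $f$. Neither is zero, as the other would then be scalar. With the obvious notation we have $B'_0=-B_0$, and \eqref{eq:odd} gives $s'=-s$. Thus $B+B'=0$, a contradiction. \qed

\section{The obstruction from rank $1$ perturbations}\label{section:rankone}

Let $n=2d$. Denote by $\mathcal{Q}$ the set of all trace zero matrices of $\Mat_n(\F)$ whose square is scalar. The argument below is modelled on the one by which large eigenspaces are excluded for sums of three square-zero matrices \cite{WW}.

\begin{lemma}\label{lemma:symmetric}
If $B_1,B_2\in\mathcal{Q}$, then $C:=B_1+B_2$ has the same characteristic polynomial as $-C$.
\end{lemma}

\begin{proof}
When it is read cyclically, a word of odd length $\ell\geq3$ in $B_1$ and $B_2$ has two equal adjacent letters. So its trace is a multiple of the trace of a word of length $\ell-2$. By induction, all words of odd length have trace zero. Hence $\tr(C^j)=\tr((-C)^j)$ for all $j\geq1$, and we conclude by Newton's identities.
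\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rankone}]
Let $f$ have level $2$, with $d\geq4$. By property (a) of Section \ref{section:generic}, the trace zero part of every value of $f$ lies in $\mathcal{Q}$. Suppose that $A:=I_n-nE_{1,1}$ is a linear combination of three values. Taking trace zero parts, we obtain $A=B_1+B_2+B$ with $B_1,B_2,B\in\mathcal{Q}$.

Write $B^2=\beta^2I_n$, and choose the sign of $\beta$ so that $\mu:=1+\beta\neq0$. For an indeterminate $s$,
$$\det(sI_n+B)=(s^2-\beta^2)^d\quad\text{and}\quad(sI_n+B)^{-1}=\frac{sI_n-B}{s^2-\beta^2}.$$
With $s=t-1$, the characteristic polynomial of $C:=A-B$ is therefore
$$\det(sI_n+B+nE_{1,1})=(s^2-\beta^2)^{d-1}\bigl(s^2-\beta^2+n(s-b_{1,1})\bigr).$$
Thus $\mu$ is an eigenvalue of $C$ with multiplicity at least $d-1\geq3$. On the other hand, $-\mu$ differs from both $1+\beta$ and $1-\beta$, so its multiplicity is at most $2$. This contradicts Lemma \ref{lemma:symmetric}.
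\end{proof}

\section{Tools for the upper bounds}\label{section:tools}

In this section $R:=\Mat_d(\F)$, and we identify $\Mat_{kd}(\F)$ with $\Mat_k(R)$. Elements of $\F$ are viewed as scalar matrices in $R$.

\subsection{A completion lemma}

\begin{lemma}\label{lemma:completion}
Let $a,b\in R$ and $\sigma\in\F$ satisfy $\tr(a+b)=d\sigma$, and let $\mu_1,\dots,\mu_d\in\F$. Then there exists $\delta\in R$ such that
$$\begin{bmatrix}a&\delta\\1&b\end{bmatrix}$$
has characteristic polynomial $\prod_{i=1}^d(t-\mu_i)(t-\sigma+\mu_i)$.
\end{lemma}

\begin{proof}
By Theorem \ref{theo:classical}, $a+b$ is similar to a matrix whose diagonal entries all equal $\sigma$. Splitting the latter into two triangular matrices, we can write $a+b=s+s'$, where $s$ has the eigenvalues $\mu_i$ and $s'$ has the eigenvalues $\sigma-\mu_i$. With $q:=s-a$, we have
$$\begin{bmatrix}1&-q\\0&1\end{bmatrix}\begin{bmatrix}s&0\\1&s'\end{bmatrix}\begin{bmatrix}1&q\\0&1\end{bmatrix}=\begin{bmatrix}a&\delta\\1&b\end{bmatrix}$$
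for some $\delta\in R$.
\end{proof}

\begin{lemma}\label{lemma:paired}
Assume that $M\in\Mat_2(R)$ has $2d$ pairwise distinct eigenvalues, of the form $\mu_1,\sigma-\mu_1,\dots,\mu_d,\sigma-\mu_d$. Let $\nu,\nu'\in\F$ satisfy $\nu+\nu'=\sigma$. Then $M$ is similar to a matrix with diagonal blocks $\nu$ and $\nu'$.
\end{lemma}

\begin{proof}
Let $\Delta\in R$ be the diagonal matrix with entries $\nu\nu'-\mu_i(\sigma-\mu_i)$. Then $\left[\begin{smallmatrix}\nu&\Delta\\1&\nu'\end{smallmatrix}\right]$ has the same $2d$ distinct eigenvalues as $M$.
\end{proof}

\subsection{Prescribing the diagonal blocks}

\begin{prop}\label{prop:blockdiagonal}
Let $k\geq3$, let $C\in\Mat_k(R)$ be $k$-cyclic, and let $\nu_1,\dots,\nu_k\in\F$ satisfy $\tr C=d(\nu_1+\dots+\nu_k)$. Then $C$ is similar to a matrix with diagonal blocks $\nu_1,\dots,\nu_k$.
\end{prop}

\begin{proof}
Take $Y$ as in the definition of a $k$-cyclic matrix. Set $Y_1:=Y$, and $Y_{j+1}:=(C-\nu_jI_{kd})Y_j$ for $j<k$. The columns of $Y_1,\dots,Y_k$ form a basis, and
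$$CY_j=\nu_jY_j+Y_{j+1}\quad(j<k),\qquad CY_k=\sum_{j=1}^kY_jc_j$$
for some $c_1,\dots,c_k\in R$. Comparing traces gives $\tr c_k=d\nu_k$.

Let $\delta\in R$, and replace $Y_k$ with $Y_k':=Y_k+Y_{k-2}\delta$. The formulas for $CY_1,\dots,CY_{k-2}$ do not involve $Y_k$, so the first $k-2$ diagonal blocks are still $\nu_1,\dots,\nu_{k-2}$. Modulo the span of the columns of $Y_1,\dots,Y_{k-2}$, we have
$$CY_{k-1}\equiv\nu_{k-1}Y_{k-1}+Y'_k,\qquad CY_k'\equiv Y_{k-1}(c_{k-1}+\delta)+Y_k'c_k.$$
In the new basis, the last $2$-by-$2$ block is therefore
$$M(\delta):=\begin{bmatrix}\nu_{k-1}&c_{k-1}+\delta\\1&c_k\end{bmatrix}.$$

Set $\sigma:=\nu_{k-1}+\nu_k$, and choose $\mu_1,\dots,\mu_d$ so that the $2d$ scalars $\mu_i$ and $\sigma-\mu_i$ are pairwise distinct. By Lemma \ref{lemma:completion}, these are the eigenvalues of $M(\delta)$ for a suitable $\delta$. By Lemma \ref{lemma:paired}, $M(\delta)$ is then similar to a matrix with diagonal blocks $\nu_{k-1}$ and $\nu_k$. Performing this similarity on the last $2d$ basis vectors leaves the other diagonal blocks unchanged.
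\end{proof}

\section{Proof of the main theorem}\label{section:main}

Let $f$ have level $k\geq2$, and write $n=kd$.

\subsection{The case $k\geq3$}\label{section:k3}

Let $A$ belong to the span of the values of $f$. By property (b), $f$ has a value
$$B=\Diag(\lambda_1I_d,\dots,\lambda_kI_d)$$
with pairwise distinct $\lambda_j$. If $\tr\overline f\neq0$, we can also require that $\tr B\neq0$, since this is another nonempty open condition.

The matrix $B$ is $k$-cyclic: with $Y=\begin{bmatrix}I_d&\cdots&I_d\end{bmatrix}^T$ we get a block Vandermonde matrix. By openness, $C:=B+\varepsilon A$ is $k$-cyclic for some $\varepsilon\in\F^\times$.

There exists $\kappa\in\F$ such that $\tr C=\kappa\tr B$. This is clear if $\tr B\neq0$, and otherwise $\tr\overline f=0$, so that $\tr A=\tr C=0$. By Proposition \ref{prop:blockdiagonal}, $C$ is similar to a matrix with diagonal blocks $\kappa\lambda_1,\dots,\kappa\lambda_k$.

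Write $\kappa=\alpha+\beta$ with $\alpha,\beta\in\F^\times$. Lemma \ref{lemma:split} gives $C=\alpha B_1+\beta B_2$ with $B_1$ and $B_2$ similar to $B$. Hence
$$A=\varepsilon^{-1}(\alpha B_1+\beta B_2-B)$$
is a linear combination of three values of $f$.

\subsection{The case $k=2$}

An involution of $\Mat_{2d}(\F)$ is \textbf{balanced} if its trace is zero. All balanced involutions are similar. We call a matrix \textbf{hollow} if it is similar to one whose two diagonal $d$-by-$d$ blocks are zero. By Lemma \ref{lemma:split}, every hollow matrix is a difference of two balanced involutions. By Lemma \ref{lemma:paired}, a matrix with $2d$ distinct eigenvalues $\pm\mu_1,\dots,\pm\mu_d$ is hollow.

The next lemma removes the polynomial from the problem. It also shows that the trace does not cost an additional summand.

\begin{lemma}\label{lemma:reduction}
Let $f$ have level $2$. Assume that every trace zero matrix of $\Mat_n(\F)$ can be written as $\sum_{i=1}^r\alpha_iJ_i$, where $2\leq r\leq N$, the $\alpha_i$ are nonzero and the $J_i$ are balanced involutions. Then $W(f,\Mat_n(\F))\leq N$.
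\end{lemma}

\begin{proof}
Write the minimal polynomial of $\overline f$ as $(t-c)^2-\Delta$, so that $\tr\overline f=nc$ and $\Delta$ is not a square in $Z_n$. If $c=0$, then by property (b) every balanced involution is a scalar multiple of a value. The span of the values consists of the trace zero matrices, and we are done.

Assume that $c\neq0$. The function $c^2/\Delta$ is not constant, for otherwise $\Delta$ would be a square. On the open set where $\Delta\neq0$, it therefore takes all but finitely many values in $\F$. Let $S$ be the set of all $s\in\F$ such that $s^2$ is one of these values. It has finite complement in $\F$.

Given $s\in S$, choose $X$ with $\Delta(X)\neq0$ and $c(X)^2=s^2\Delta(X)$, and then a square root $\rho$ of $\Delta(X)$ such that $c(X)=s\rho$. Then $f(X)=\rho\,(sI_n+J)$ for a balanced involution $J$. By conjugation, $sI_n+J$ is a scalar multiple of a value for every $s\in S$ and every balanced involution $J$.

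Now write an arbitrary matrix as $A=s_0I_n+\sum_{i=1}^r\alpha_iJ_i$, with $r$, $\alpha_i$ and $J_i$ as in the statement. Since $r\geq2$ and $S$ has finite complement, there are $s_1,\dots,s_r\in S$ with $\sum_i\alpha_is_i=s_0$. Then $A=\sum_i\alpha_i(s_iI_n+J_i)$.
\end{proof}

If $n=2$, every trace zero matrix is hollow by Theorem \ref{theo:classical}, so Lemma \ref{lemma:reduction} applies with $N=2$.

For arbitrary $d$ it applies with $N=4$. This is contained in \cite{BS1}, and here is a short proof. Let $A=\left[\begin{smallmatrix}a&x\\y&b\end{smallmatrix}\right]$ have trace zero. By Lemma \ref{lemma:completion}, some matrix $M=\left[\begin{smallmatrix}a&\delta\\1&b\end{smallmatrix}\right]$ has $2d$ distinct eigenvalues of the form $\pm\mu_i$. Both $M$ and $A-M$ are hollow, so $A=J_1-J_2+J_3-J_4$ for balanced involutions $J_i$.

\subsection{The sizes $4$ and $6$}

We now show that Lemma \ref{lemma:reduction} applies with $N=3$ when $d\in\{2,3\}$.

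\begin{lemma}\label{lemma:subtract}
Let $A\in\Mat_{2r}(\F)$ be $2$-cyclic, with $\tr A=r\sigma$. Let $\beta\in\F^\times$ and $\mu_1,\dots,\mu_r\in\F$. Then there is a balanced involution $J$ such that the eigenvalues of $A-\beta J$ are $\mu_1,\sigma-\mu_1,\dots,\mu_r,\sigma-\mu_r$.
\end{lemma}

\begin{proof}
We may assume that $A=\left[\begin{smallmatrix}0&x\\1&b\end{smallmatrix}\right]$ with $r$-by-$r$ blocks. For every block $z$, the matrix $J:=\left[\begin{smallmatrix}1&z\\0&-1\end{smallmatrix}\right]$ is a balanced involution, and
$$A-\beta J=\begin{bmatrix}-\beta&x-\beta z\\1&b+\beta\end{bmatrix}.$$
The upper-right block is arbitrary, so Lemma \ref{lemma:completion} applies.
\end{proof}

\begin{prop}\label{prop:small}
Let $d\in\{2,3\}$. Every trace zero matrix $A\in\Mat_{2d}(\F)$ is a linear combination, with nonzero coefficients, of two or three balanced involutions.
\end{prop}

\begin{proof}
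Let $g$ be the greatest dimension of an eigenspace of $A$, and let $\lambda$ be a corresponding eigenvalue.

\medskip\noindent\textbf{Case 1: $g\leq d$.} By Lemma \ref{lemma:cyclic}, $A$ is $2$-cyclic. Lemma \ref{lemma:subtract} with $\sigma=0$ gives a balanced involution $J$ such that $A-J$ has $2d$ distinct eigenvalues $\pm\mu_i$. Then $A-J$ is hollow.

\medskip\noindent\textbf{Case 2: $g=d+1$.} At least two of the $d+1$ Jordan cells for $\lambda$ have size $1$, so we may assume that $A=A_0\oplus\lambda I_2$. Set $r:=d-1$. The matrix $A_0$ has size $2r$ and its eigenspaces have dimension at most $r$, so it is $2$-cyclic. Its trace is $r\sigma$, where $\sigma:=-2\lambda/r$.

Given $\beta\in\F^\times$ and $\mu_1,\dots,\mu_r\in\F$, take the involution $J_0$ that Lemma \ref{lemma:subtract} provides for $A_0$, and set $J:=J_0\oplus\Diag(1,-1)$. The eigenvalues of $A-\beta J$ are
$$\mu_1,\ \sigma-\mu_1,\ \dots,\ \mu_r,\ \sigma-\mu_r,\ \lambda-\beta,\ \lambda+\beta.$$
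If $\lambda=0$, they come in opposite pairs, and we can choose them pairwise distinct. If $\lambda\neq0$, set
$$\mu_i:=\beta-\lambda-(i-1)\sigma\qquad(1\leq i\leq r+1).$$
Then $\sigma-\mu_i=-\mu_{i+1}$, $\lambda-\beta=-\mu_1$ and $\lambda+\beta=\mu_{r+1}$. So the eigenvalues are $\pm\mu_1,\dots,\pm\mu_{r+1}$. Since $\sigma\neq0$, they are pairwise distinct for all but finitely many $\beta$. In both situations, $A-\beta J$ is hollow for a suitable choice.

\medskip\noindent\textbf{Case 3: $g\geq d+2$.} If $A$ is scalar, then $A=0$, which is hollow. Otherwise $d=3$ and $A-\lambda I_6$ has rank $1$. If $\lambda=0$, then $A$ is similar to $E_{1,4}$ and hence is hollow. If $\lambda\neq0$, then after scaling and conjugating we may assume that $A=\Diag(1,1,1,1,1,-5)$. Consider the balanced involution
$$J:=\Diag(1,1,-1,-1)\oplus\frac13\begin{bmatrix}5&4\\-4&-5\end{bmatrix}.$$
The last $2$-by-$2$ block of $A-J$ is nonscalar, with trace $-4$ and determinant $4$. So $A-J$ is similar to $\Diag(0,0,2,2)\oplus T$, where $T$ is the Jordan cell of size $2$ for the eigenvalue $-2$.

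Next, consider the rank $1$ idempotents
$$P_1:=\begin{bmatrix}1&0&0\\0&0&0\\0&0&0\end{bmatrix}\quad\text{and}\quad P_2:=\begin{bmatrix}1&0&1\\1&0&1\\0&0&0\end{bmatrix}.$$
Their sum has rank $2$ and eigenvalues $2,0,0$, so $2(P_1+P_2-I_3)$ is similar to $[2]\oplus T$. The matrices
$$\Diag(1,-1,1)\oplus(2P_1-I_3)\quad\text{and}\quad\Diag(-1,1,1)\oplus(2P_2-I_3)$$
are balanced involutions, and their sum is similar to $A-J$. Hence $A$ is a sum of three balanced involutions.
\end{proof}

\subsection{Conclusion}

Polynomials of level $1$ have width $1$, and those of level at least $3$ have width at most $3$ by Section \ref{section:k3}. By Lemma \ref{lemma:reduction}, a polynomial of level $2$ has width at most $2$ if $n=2$, at most $3$ if $n\in\{4,6\}$, and at most $4$ in general. When $n\geq8$, its width is exactly $4$ by Proposition \ref{prop:rankone}. This proves Theorem \ref{theo:main}.

A nonzero nilpotent matrix of $\Mat_2(\F)$ is not a scalar multiple of a square, so $W(x_1^2,\Mat_2(\F))\geq2$. For $n\geq3$, Proposition \ref{prop:scalar} gives $W(\Mat_n(\F))\geq3$. By Theorem \ref{theo:main}, $W(\Mat_n(\F))=4$ if and only if $n\geq8$ and there is a polynomial of level $2$. Corollary \ref{cor:constant} now follows from the last paragraph of Section \ref{section:generic}. \qed

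\section{Infinite-dimensional spaces}

Every element of $\End(V)$ is a commutator \cite{Mesyan}, and every element of $B(H)$ is a sum of two commutators \cite{Halmos}. So the next lemma applies to both algebras. Its proof combines shears of the kind used by Borobia \cite{Borobia} with an identity from the proof of \cite[Theorem 3.10]{BV}.

\begin{lemma}\label{lemma:eight}
Let $R$ be a unital ring in which every element is a sum of two commutators, and set $S:=\Mat_2(R)$. Let $M=(m_{ij})\in\Mat_4(S)$ be such that $m_{21}$, $m_{31}$ and $m_{41}$ are invertible. Then $M$, viewed in $\Mat_8(R)$, is similar to a matrix with zero diagonal.
\end{lemma}

\begin{proof}
After conjugating by a diagonal matrix, we may assume that $m_{21}=m_{31}=m_{41}=1$. Set $\tau:=\sum_jm_{jj}$. For $q_2,q_3,q_4\in S$ and $T:=I_4+\sum_{j\geq2}q_jE_{1,j}$, the diagonal of $TMT^{-1}$ is
$$(m_{11}+q_2+q_3+q_4,\ m_{22}-q_2,\ m_{33}-q_3,\ m_{44}-q_4).$$
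Thus we can reach every diagonal with sum $\tau$. It remains to write $\tau$ as a sum of four elements of $S$, each of which is similar to a matrix with zero diagonal.

For $x,y\in R$, set
$$N(x,y):=\begin{bmatrix}1&x\\0&1\end{bmatrix}\begin{bmatrix}0&0\\y&0\end{bmatrix}\begin{bmatrix}1&-x\\0&1\end{bmatrix}=\begin{bmatrix}xy&-xyx\\y&-yx\end{bmatrix}.$$
Let $a$ and $b$ be the diagonal entries of $\tau$. Write $a+b=[x_1,y_1]+[x_2,y_2]$, and set $z:=a-x_1y_1-x_2y_2$. Then $\tau-N(x_1,y_1)-N(x_2,y_2)-N(1,z)$ has zero diagonal, as required.
\end{proof}

Note that if the first column of $M$ is $(m_{11},1,0,0)^T$, then conjugation by $I_4+E_{3,2}+E_{4,2}$ turns it into $(m_{11},1,1,1)^T$.

\subsection{The algebra $\End(V)$}

We call an endomorphism \textbf{tame} if it is diagonalisable, has finitely many eigenvalues, and has only infinite-dimensional eigenspaces.

Every tame endomorphism is a value of $f$. Indeed, by Makar-Limanov's Freiheitssatz \cite{ML}, a nonconstant polynomial generates a proper two-sided ideal of the free algebra in characteristic $0$. So, for every $\mu\in\F$, the quotient of the free algebra by $f-\mu$ is nonzero and has at most countable dimension. Every infinite-dimensional space is isomorphic to a direct sum of copies of this quotient, and hence the scalar $\mu$ is a value of $f$ on such a space. We conclude by taking direct sums.

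We now prove, by induction on the infinite cardinal $\dim V$, that every $A\in\End(V)$ is a difference of two tame endomorphisms. The dichotomy below is the algebraic counterpart of the one of Brown and Pearcy \cite{BP}. By Zorn's lemma, there is a maximal family $(e_i)_{i\in I}$ such that all the vectors $e_i$ and $Ae_i$, taken together, are linearly independent. Let $L$ be their span.

\medskip\noindent\textbf{Case 1: $\dim L=\dim V$.} Split $I$ into two subsets of the same cardinality, and let $U$ be spanned by the vectors $e_i$ indexed by the first one. Then $V=U\oplus AU\oplus U_3\oplus U_4$, where all four summands have dimension $\dim V$. Identify each summand with $V^2$, in such a way that $A:U\to AU$ becomes the identity. The first column of $A$ is then $(0,1,0,0)^T$.

By Lemma \ref{lemma:eight} and the remark that follows it, $A$ is similar to an element of $\Mat_8(\End(V))$ with zero diagonal. Lemma \ref{lemma:split}, with $\alpha=1$ and $\beta=-1$, shows that it is a difference of two tame endomorphisms.

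\medskip\noindent\textbf{Case 2: $\dim L<\dim V$.} Let $L'$ be a complement of $L$, and let $\pi$ be the projection onto $L'$ along $L$. By maximality, $\pi x$ and $\pi Ax$ are linearly dependent for all $x\in V$. So $\pi A$ acts on $L'$ as a scalar $\lambda$. For $y\in L$ and $x\in L'\smallsetminus\{0\}$, applying the same property to $x+y$ gives $\pi Ay\in\F x$. As $\dim L'\geq2$, we get $\pi Ay=0$. Therefore $\im(A-\lambda)\subseteq L$.

Let $V_0$ be the sum of $\im(A-\lambda)$ and of a complement of $\Ker(A-\lambda)$. It is invariant under $A$, it satisfies $\dim V_0<\dim V$, and it has a complement $V_1\subseteq\Ker(A-\lambda)$. Thus $A=A_0\oplus\lambda$ on $V_0\oplus V_1$, and $V_1$ is infinite-dimensional.

If $V_0$ is infinite-dimensional, we apply the induction hypothesis to $A_0$ and write $\lambda=\lambda-0$ on $V_1$. If $V_0$ is finite-dimensional, we write $A_0=P-Q$, where $P$ and $Q$ are triangular and each has pairwise distinct diagonal entries. We then choose a tame $T\in\End(V_1)$ whose eigenvalues include those of $P$ and those of $Q+\lambda$. Both $P\oplus T$ and $Q\oplus(T-\lambda)$ are tame, and their difference is $A$.

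\medskip
This completes the induction, and hence $W(\End(V))\leq2$. Finally, a surjective operator $Y$ satisfies $\dim\Ker Y^2=2\dim\Ker Y$. So a surjective operator with a $1$-dimensional kernel is not a scalar multiple of a square. Hence $x_1^2$ has width at least $2$, both on $\End(V)$ and on $B(H)$. This proves point (i) of Theorem \ref{theo:infinite}.

\subsection{The algebra $B(H)$}

Choose a prime $N>8$ so large that $f$ takes a nonscalar value on $\Mat_N(\mathbb{C})$. The level of $f$ is then $N$. Identifying $H$ with $H^N$, we see that $f$ has a value $\Diag(\lambda_1,\dots,\lambda_N)\in\Mat_N(B(H))$ with pairwise distinct scalars $\lambda_j$.

Each eigenspace of this operator is isomorphic to $H\oplus H$. So the operator is similar to one of the form $\left[\begin{smallmatrix}\lambda_1&0\\1&\lambda_2\end{smallmatrix}\right]\oplus B'$ on $H^2\oplus H^2$. Now identify $H$ with $H^4$. By the remark that follows Lemma \ref{lemma:eight}, $f$ has a value $B\in\Mat_4(B(H))$ with first column $(\lambda_1,1,1,1)^T$.

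Let $A\in B(H)$. For small $\varepsilon\neq0$, the last three entries in the first column of $B+\varepsilon A$ are invertible. Since $B(H)\simeq\Mat_2(B(H))$, Lemma \ref{lemma:eight} shows that $B+\varepsilon A$ is similar to an element of $\Mat_8(B(H))$ with zero diagonal. Subdividing one summand, we see that it is also similar to an element of $\Mat_N(B(H))$ with zero diagonal. By Lemma \ref{lemma:split}, it is a difference $B_1-B_2$ of two values of $f$. Hence $A=\varepsilon^{-1}(B_1-B_2-B)$, which proves point (ii) of Theorem \ref{theo:infinite}. \qed

\begin{thebibliography}{99}

\bibitem{Albert} A.~A. Albert, \emph{Structure of Algebras}, Amer. Math. Soc. Colloq. Publ. 24, 1939.

\bibitem{LK} \emph{Asymptotic L'vov--Kaplansky conjecture}, preprint, arXiv:2612.07291 (2026).

\bibitem{BH} J. Barr\'ia, P.~R. Halmos, Weakly transitive matrices, \emph{Illinois J. Math.} 28 (1984).

\bibitem{Borobia} A. Borobia, Fillmore theorem for integers, arXiv:1704.08037.

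\bibitem{Bresar} M. Bre\v{s}ar, Commutators and images of noncommutative polynomials, \emph{Adv. Math.} 374 (2020).

\bibitem{BM} M. Bre\v{s}ar, C. Mart\'inez, Waring problems across algebra, arXiv:2603.07033 (2026).

\bibitem{BS1} M. Bre\v{s}ar, P. \v{S}emrl, The Waring problem for matrix algebras, \emph{Israel J. Math.} 253 (2023).

\bibitem{BS2} M. Bre\v{s}ar, P. \v{S}emrl, The Waring problem for matrix algebras, II, \emph{Bull. London Math. Soc.} 55 (2023).

\bibitem{BV} M. Bre\v{s}ar, J. Vol\v{c}i\v{c}, Matrix evaluations of noncommutative rational functions and Waring problems, arXiv:2401.11564.

\bibitem{BP} A. Brown, C. Pearcy, Structure of commutators of operators, \emph{Ann. of Math.} 82 (1965).

\bibitem{Fillmore} P.~A. Fillmore, On similarity and the diagonal of a matrix, \emph{Amer. Math. Monthly} 76 (1969).

\bibitem{Gerstenhaber} M. Gerstenhaber, On nilalgebras and linear varieties of nilpotent matrices, III, \emph{Ann. of Math.} 70 (1959).

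\bibitem{Halmos} P.~R. Halmos, Commutators of operators, II, \emph{Amer. J. Math.} 76 (1954).

\bibitem{KMR} A. Kanel-Belov, S. Malev, L. Rowen, Power-central polynomials on matrices, \emph{J. Pure Appl. Algebra} 220 (2016).

\bibitem{ML} L. Makar-Limanov, Algebraically closed skew fields, \emph{J. Algebra} 93 (1985).

\bibitem{Mesyan} Z. Mesyan, Commutator rings, \emph{Bull. Austral. Math. Soc.} 74 (2006).

\bibitem{Rowen} L.~H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, 1980.

\bibitem{dSP} C. de Seguins Pazzis, Sums of two nilpotent quaternionic matrices, arXiv preprint (August 2025).

\bibitem{WW} J.-H. Wang, P.~Y. Wu, Sums of square-zero operators, \emph{Studia Math.} 99 (1991).

\end{thebibliography}

\end{document}
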